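\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CCC}{\mathbb{C}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\trank}{\mathrm{typical\_rank}_{\mathbb{R}}}
\newcommand{\glin}{\mathrm{GL}}
\newcommand{\spn}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{notation}{Notation}

\title{Typical ranks of most real 3-tensors\\ up to an additive constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the typical ranks of real $m\times n\times p$ tensors are very close to the value $E=mnp/(m+n+p-2)$ given by counting parameters. Suppose that $m\leq n$, that $n/m$ is bounded and that $p\leq mn-n(\log n)^2$. Then:
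(1) if $mn/p$ is bounded, every typical rank is $E+O(1)$;
(2) if $p/(mn)$ exceeds a certain constant less than $1$, there are at most two typical ranks, and for most such $p$ the only one is $\lceil E\rceil$.
Among the sizes with $m\leq n\leq p\leq mn$, this determines the typical ranks exactly for a positive proportion, and up to an additive constant for a proportion arbitrarily close to $1$.
\end{abstract}

\section{Introduction}

A real $m\times n\times p$ tensor is a three-way array of real numbers. Its rank is the least number of arrays of the form $(a_ib_jc_k)$ that add up to it, so it counts the components needed to fit the array exactly. A rank which is attained on a set of positive measure is called typical. Over $\CCC$ each size has one such rank, the generic rank. Over $\RRR$ there may be several, and the basic problem is to find out how many there are and what they are.

Counting parameters shows that every typical rank is at least
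$$
E=E(m,n,p)=\frac{mnp}{m+n+p-2}.
$$
We prove an upper bound which nearly matches this.

\begin{thm}\label{thm:main}
For every $0<\delta\leq1$ there is a constant $C$ with the following property. Suppose that
$$
n\geq3,\qquad \delta n\leq m\leq n,\qquad n^{3/2}\log n\leq p\leq mn-n(\log n)^2,
$$
and set $\theta=p/(mn)$. Then every typical rank $r$ of real $m\times n\times p$ tensors satisfies
$$
\lceil E\rceil\leq r\leq
\left\lceil E+C\,\theta^{-3}\sqrt{1-\theta}\,\log\frac{2}{1-\theta}\right\rceil .
$$
\end{thm}

For fixed $\theta$ the error does not grow with the size. For example, all typical ranks of $n\times n\times\lfloor n^2/2\rfloor$ tensors are $n^2-4n+O(1)$. Moreover, the error tends to $0$ as $\theta\to1$, and this gives exact values.

If $p\geq mn$, the only typical rank is $mn$. We therefore measure proportions of sizes in the set $\mathcal S_H=\{(m,n,p)\mid 3\leq m\leq n\leq H,\ n\leq p\leq mn\}$.

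\begin{cor}\label{cor:main}
Let $0<\delta\leq 1$ and $0<\kappa<1$.
\begin{enumerate}
\item There is a constant $K=K(\kappa)$ such that, for large $H$, a proportion at least $1-\kappa$ of the sizes in $\mathcal S_H$ have all their typical ranks in $[E,E+K]$.
\item There is $\varepsilon>0$ such that the following holds for large $n$ and $\delta n\leq m\leq n$. For every $p$ with $(1-\varepsilon)mn\leq p\leq mn-n(\log n)^2$, the typical ranks lie in $\{\lceil E\rceil,\lceil E\rceil+1\}$. For a proportion at least $1-\kappa$ of these $p$, the only typical rank is $\lceil E\rceil$.
\item The proportion of sizes in $\mathcal S_H$ whose only typical rank is $\lceil E\rceil$ stays bounded away from $0$ as $H\to\infty$.
\end{enumerate}
\end{cor}

Let $3\leq m\leq n$. For $p>(m-1)n$ the typical rank is unique \cite{tb}. Miyazaki, Sumi and Sakata \cite{mss} used absolutely full column rank tensors to find plural typical ranks for certain $p\geq(m-1)(n-1)+1$. They later determined the typical ranks for all $p\geq(m-1)(n-1)+2$ in terms of nonsingular bilinear maps, and showed that only $p$ and $p+1$ can occur for $p=(m-1)(n-1)+1$ \cite{sms}; see \cite{ber} for a geometric proof. These results and their consequences in \cite[Section 8]{sms} concern $O(m+n)$ values of $p$, and hence a vanishing proportion of $\mathcal S_H$. For smaller $p$ they give the bound $(m-1)(n-1)+2$, which leaves a number of candidates of order $n$ when $\theta<1$ is fixed.

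In general, a typical rank is at most twice the generic rank \cite{bt}, and the generic rank was estimated by Strassen \cite{st} and Lickteig \cite{li}. Recently Buczy\'nski and Micha{\l}ek \cite{bm} proved that even the maximal real rank is $E+O(n^{3/2})$ when $m$, $n$, $p$ grow in fixed proportions. Their range of sizes is disjoint from ours. In particular, we say nothing about cubical tensors. Nor do we decide whether $\lceil E\rceil+1$ is typical for the exceptional $p$ in Corollary \ref{cor:main} (2).

Our tool is the notion of a regular pair. This is a system of bilinear equations together with a family of solutions which impose independent conditions on it. We construct a real regular pair whose solutions, viewed as rank one matrices, span a space of dimension at most $r-p$. This leaves room for the $p$ slices of an arbitrary tensor. We then show that a small real deformation makes the solutions span an $r$-dimensional space which nearly contains those slices.

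The idea of obtaining real solutions by linearizing at a degenerate one is not new. It appears in Wang's theorem on pole placement \cite{wang,rsw}, and for tensors in the decompositions of zero of \cite{bm}. General position of linear sections was applied to typical ranks in \cite{ber}.

\section{Preliminaries}

This section fixes the notation and states the known results that we use.

\begin{notation}
\begin{enumerate}
\item We set $V=\CCC^m\otimes\CCC^n$ and identify it with the space of $m\times n$ matrices. A tensor is written $(A_1;\cdots;A_p)$, where the $m\times n$ matrices $A_k$ are its slices.
\item For $I\subset\{1,\ldots,k\}$, we denote the corresponding coordinate subspace of $\CCC^k$ by $\CCC^I$.
\item A property holds at a \emph{general} point of an irreducible complex variety if it holds on a non-empty Zariski open subset.
\item A zero of $N$ polynomials in $N$ variables is \emph{simple} if their Jacobian matrix is nonsingular there.
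\end{enumerate}
\end{notation}

\begin{definition}
We denote by $\trank(m,n,p)$ the set of integers $r$ such that the real tensors of rank $r$ contain a non-empty Euclidean open subset of $\RRR^{m\times n\times p}$.
\end{definition}

This agrees with the definition by positive measure; see \cite[Theorem 7.1]{fr} and \cite[Section 2]{mss}.

\begin{remark}\label{rem:basic}
The tensors of rank at most $r$ form a semi-algebraic set of dimension at most $r(m+n+p-2)$. Hence every typical rank is at least $\lceil E\rceil$. If this set is dense, then every typical rank is at most $r$. A tensor belongs to it if its slices lie in the span of $r$ real matrices of rank one.
\end{remark}

We need the uniform position theorem in the following form.

\begin{thm}[{cf.\ \cite[Chapter III, \S1]{acgh}}]\label{thm:harris}
Let $\LL$ be a finite dimensional space of polynomials on $\CCC^N$ which contains all polynomials of degree at most one. Let $D$ be the largest number of simple zeros of a system $\varphi\in\LL^N$. The systems with $D$ simple zeros form a Zariski open set, and the monodromy group of these zeros over that set is the full symmetric group.
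\end{thm}

Indeed, $\LL$ embeds $\CCC^N$ in a projective space, and the zeros of a general $\varphi$ form a general linear section of the closure of the image. The cited result says that the hyperplane sections of an irreducible curve have full symmetric monodromy. It applies to a general curve section, which is irreducible by Bertini's theorem.

\section{Regular pairs}

In this section and the next, we fix $0<r<mn$ and set $s=mn-r$.

\begin{definition}\label{def:regular}
A \emph{pair of length $t$} consists of a linear map $\pi\colon V\to\CCC^s$ and a family $Z=((a_i,b_i))_{1\leq i\leq t}$ of nonzero vectors $a_i\in\CCC^m$, $b_i\in\CCC^n$ with $\pi(a_i\otimes b_i)=0$ for all $i$. We write
$$
z_i=a_i\otimes b_i,\qquad T_i=a_i\otimes\CCC^n+\CCC^m\otimes b_i,
$$
and denote the span of the $z_i$ by $\spn Z$. The pair is \emph{real} if $\pi$ and all $a_i$, $b_i$ are real. It is \emph{regular} if the only linear forms $\lambda_1,\ldots,\lambda_t$ on $\CCC^s$ with
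\begin{equation}\label{eq:regular}
\sum_{i=1}^t z_i\otimes\lambda_i=0\quad\text{and}\quad \lambda_i\pi=0\text{ on }T_i\ \ (1\leq i\leq t)
\end{equation}
are $\lambda_1=\cdots=\lambda_t=0$.
\end{definition}

The $z_i$ of a regular pair may be linearly dependent. A regular pair stays regular when a member of $Z$ is deleted.

\begin{lemma}\label{lem:smooth}
The regular pairs of length $t$ form a smooth Zariski open subset of the variety of pairs. Thus each regular pair lies on just one irreducible component of this subset, which we call its \emph{component}. The real pairs in any Euclidean neighborhood of a real regular pair are Zariski dense in its component.
\end{lemma}

\begin{proof}
The differential of the defining equations is
\begin{equation}\label{eq:diff}
(\dot\pi,(\dot a_i,\dot b_i)_i)\longmapsto(\dot\pi(z_i)+\pi(\dot z_i))_i,
\qquad \dot z_i=\dot a_i\otimes b_i+a_i\otimes\dot b_i .
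\end{equation}
The solutions of \eqref{eq:regular} form the annihilator of its image. So regularity means that \eqref{eq:diff} is surjective, and the first assertion follows.

At a real regular pair, the implicit function theorem gives a local holomorphic parametrization which sends real parameters to real pairs. A holomorphic function which vanishes at all real parameters near $0$ vanishes identically near $0$. This proves the last assertion.
\end{proof}

The next lemma describes what happens when no small deformation enlarges $\spn Z$.

\begin{lemma}\label{lem:multipliers}
Let $(\pi,Z)$ be a regular pair such that $\dim\spn{Z'}=\dim\spn Z$ for all nearby pairs $(\pi',Z')$. Let $\sum_i\rho_iz_i=0$ be a linear relation and $\mu$ a linear form on $V$ which vanishes on $\spn Z$. Then there are unique linear forms $\lambda_1,\ldots,\lambda_t$ on $\CCC^s$ such that
\begin{equation}\label{eq:multipliers}
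\sum_{i=1}^t z_i\otimes\lambda_i=0\quad\text{and}\quad \lambda_i\pi=\rho_i\mu\text{ on }T_i\ \ (1\leq i\leq t).
\end{equation}
\end{lemma}

\begin{proof}
Every vector in the kernel of \eqref{eq:diff} is the velocity of a holomorphic curve of pairs. The span has constant dimension along this curve, so the relation extends holomorphically along it. Differentiation gives $\sum\rho_i\dot z_i=-\sum\dot\rho_iz_i\in\spn Z$.

Thus the linear function $\sum\rho_i\mu(\dot z_i)$ vanishes on the kernel of \eqref{eq:diff}. It is therefore equal to $\sum\lambda_i(\dot\pi(z_i)+\pi(\dot z_i))$ for suitable $\lambda_i$. Comparing the terms in $\dot\pi$ and in $\dot z_i$, we obtain \eqref{eq:multipliers}. Uniqueness follows from regularity.
\end{proof}

\section{An upper bound for typical ranks}

We now consider real pairs whose component contains a pair with a nearly $r$-dimensional span. Part (1) of the following condition asks for one extra member of $Z$ for each missing dimension.

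\begin{definition}\label{cond}
A real regular pair of length $t$ \emph{satisfies Condition \ref{cond}} if its component contains a pair $(\pi,Z)$, not necessarily real, with the following properties.
\begin{enumerate}
\item $r-\dim\spn Z\leq t-r$.
\item Whenever a subfamily $(z_i)_{i\in J}$ is linearly dependent, the vectors $(a_i)_{i\in J}$ span $\CCC^m$.
\end{enumerate}
\end{definition}

Both properties are Zariski open, so they then hold for a general pair of the component.

\begin{thm}\label{thm:criterion}
Suppose that a real regular pair $(\pi_0,Z_0)$ satisfies Condition \ref{cond} and that $\dim\spn{Z_0}\leq r-p$. Then every real $m\times n\times p$ tensor is a limit of real tensors of rank at most $r$. In particular, every element of $\trank(m,n,p)$ is at most $r$.
\end{thm}

\begin{proof}
Choose $(\pi_0,Z_0)$ as in the hypothesis with the least possible length $t$. Let $\mathcal C$ be its component and $(\pi,Z)$ a general pair in $\mathcal C$.

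\medskip\noindent\textbf{Claim.} $\dim\spn Z\geq r$.
\medskip

Suppose that $q=\dim\spn Z<r$. Then $t\geq2r-q>q$, so there is a minimal dependent subfamily $(z_i)_{i\in J}$. Let $\sum\rho_iz_i=0$ be its relation, with $\rho_i\neq0$ exactly for $i\in J$. Since $mn-q>s$, there is a linear form $\mu$ which vanishes on $\spn Z$ and is not of the form $\lambda\pi$. As $(\pi,Z)$ is general, Lemma \ref{lem:multipliers} applies and gives $\lambda_1,\ldots,\lambda_t$.

We show that $\lambda_i=0$ for $i\notin J$. If $z_i$ is not in the span of the other members, this follows from $\sum_kz_k\otimes\lambda_k=0$. Otherwise, delete the $i$-th member from all pairs in $\mathcal C$. The resulting pairs lie in a single component $\mathcal C'$. The pair $(\pi,Z')$ obtained from $(\pi,Z)$ has property (2), and $\spn{Z'}=\spn Z$.

If some pair in $\mathcal C'$ had a span of dimension at least $q+1$, it would have property (1) for the length $t-1$. A general pair in $\mathcal C'$ would then have both properties. So $(\pi_0,Z_0)$ with its $i$-th member deleted would satisfy the hypothesis, against the minimality of $t$. Hence the dimension of the span is constant near $(\pi,Z')$, and Lemma \ref{lem:multipliers} applies to $(\pi,Z')$, $\rho$ and $\mu$. The forms it gives, with $0$ inserted in the $i$-th place, satisfy \eqref{eq:multipliers} for $(\pi,Z)$. By uniqueness, $\lambda_i=0$.

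Therefore $\sum_{i\in J}z_i\otimes\lambda_i=0$. Every relation among these $z_i$ is a multiple of $\rho$, so there is one form $\lambda$ with $\lambda_i=\rho_i\lambda$ for all $i$. It follows that $\mu-\lambda\pi$ vanishes on $T_i\supset a_i\otimes\CCC^n$ for every $i\in J$. By property (2), $\mu=\lambda\pi$. This contradiction proves the claim.

Consider the linear space of maps $\pi'\colon V\to\CCC^s$ which vanish on $\spn{Z_0}$. Those for which $(\pi',Z_0)$ is regular form a Zariski open subset containing $\pi_0$. This subset is irreducible, so all these regular pairs lie in $\mathcal C$.

Now let $(A_1;\cdots;A_p)$ be any real tensor. Since $p+\dim\spn{Z_0}\leq r$, there is a real surjective map $\pi_1\colon V\to\CCC^s$ which vanishes on $\spn{Z_0}$ and on all $A_k$. By the preceding paragraph, $(\pi_1,Z_0)$ is a limit of real pairs in $\mathcal C$. By Lemma \ref{lem:smooth} and the claim, it is then a limit of real pairs $(\pi',Z')$ with $\dim\spn{Z'}\geq r$.

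For $\pi'$ close to $\pi_1$, the kernel of $\pi'$ has dimension $r$. It is thus equal to $\spn{Z'}$ and has a basis of $r$ real matrices of rank one. These kernels converge to $\ker\pi_1$. The orthogonal projections of $A_1,\ldots,A_p$ to them are the slices of real tensors of rank at most $r$ which converge to $(A_1;\cdots;A_p)$.
\end{proof}

\section{Existence of pairs with Condition \ref{cond} and the number of typical ranks}

In this section we construct the pairs required by Theorem \ref{thm:criterion}, and then deduce the results of the introduction. We prepare two lemmas. The first belongs to Schofield's theory of general representations of quivers, and its proof follows the dimension count of \cite{sch,cb}.

\begin{lemma}\label{lem:blocks}
Let $0<w<c$, $0<f<\sigma$ and $\ell$ be integers. Set $\alpha=w/c$ and $\beta=f/\sigma$, and suppose that
\begin{equation}\label{eq:blocks}
\ell\alpha(1-\alpha)\geq1,\qquad \ell\beta(1-\beta)\geq1,\qquad \ell\alpha\beta\leq1.
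\end{equation}
Then for general subspaces $U_1,\ldots,U_\ell\subset\CCC^c$ of dimension $w$ and $F_1,\ldots,F_\ell\subset\CCC^\sigma$ of dimension $f$, the sum $\sum_iU_i\otimes F_i$ is direct.
\end{lemma}

\begin{proof}
First suppose that, for general $(U_i)$, some $k$-dimensional subspace $K$ satisfies $\dim(K\cap U_i)=w_0$ for all $i$. We show that $w_0\leq\alpha k$, and may assume $0<k<c$. For fixed $K$, the condition on each $U_i$ has codimension $w_0(c-k-w+w_0)$. Hence
$$
k(c-k)\geq\ell w_0(c-k-w+w_0).
$$
If $w_0>\alpha k$, the right side exceeds $\ell\alpha(1-\alpha)k(c-k)$, which contradicts \eqref{eq:blocks}. The same argument applies to $(F_i)$ and $\beta$.

Let $b$ be the dimension of the space of bilinear forms on $\CCC^c\times\CCC^\sigma$ which vanish on all $U_i\times F_i$, for general $(U_i,F_i)$. We must show that $b\leq c\sigma-\ell wf$. These spaces form a vector bundle over the open set where their dimension is $b$. Its total space is irreducible and invariant under permutations of the indices.

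At a general point of the total space, let the form have rank $q$ and kernels $K$, $K'$, of dimensions $k=c-q$ and $k'=\sigma-q$. By symmetry, $w_0=\dim(K\cap U_i)$ and $f_0=\dim(K'\cap F_i)$ do not depend on $i$. The first paragraph gives
$$
\ell w_0f_0\leq\ell\alpha\beta kk'\leq kk'.
$$

Set $w_1=w-w_0$ and $f_1=f-f_0$. The forms of rank $q$ make up a variety of dimension $c\sigma-kk'$. For a fixed form, the images of $U_i$ and $F_i$ in the dual spaces $\CCC^c/K$ and $\CCC^\sigma/K'$ must be orthogonal. Hence $w_1+f_1\leq q$, and the conditions on $(U_i,F_i)$ have codimension
$$
w_0(q-w_1)+f_0(q-f_1)+w_1f_1\geq wf-w_0f_0 .
$$
Therefore $b\leq c\sigma-kk'-\ell(wf-w_0f_0)\leq c\sigma-\ell wf$.
\end{proof}

\begin{lemma}\label{lem:irreducible}
Let $\LL$, $N$ and $D$ be as in Theorem \ref{thm:harris}. Let $I_0,\ldots,I_{g-1}$ be disjoint subsets of $\{1,\ldots,N+j\}$ with $j\geq1$ elements each, and let $t_0,\ldots,t_{g-1}\leq D$ be positive integers. For $\varphi\in\LL^{N+j}$, set $\varphi^{(\gamma)}=(\varphi_i)_{i\notin I_\gamma}$. Then the variety of all $\varphi$, together with a sequence of $t_\gamma$ distinct simple zeros of $\varphi^{(\gamma)}$ for each $\gamma$, is irreducible.
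\end{lemma}

\begin{proof}
Let $\Delta_\gamma$ be the closed set of $\varphi$ for which $\varphi^{(\gamma)}$ has fewer than $D$ simple zeros. The variety in question is \'etale over $\LL^{N+j}$. So it suffices to show that the monodromy group over the complement of $\bigcup\Delta_\gamma$ is the product of the $g$ symmetric groups.

The set $\Delta_\gamma$ depends only on $\varphi^{(\gamma)}$. It is invariant under the connected group $\glin(N,\CCC)$ acting on these $N$ polynomials, and so is each of its irreducible components. Thus the equation of a hypersurface component of $\Delta_\gamma$ involves $\varphi_i$ exactly when $i\notin I_\gamma$. In particular, no two of the $\Delta_\gamma$ share a hypersurface component.

The fundamental group of the complement is generated by small loops around the hypersurface components. Each of these loops moves the zeros of at most one $\varphi^{(\gamma)}$. The monodromy group is therefore the product of its $g$ projections, and these are full symmetric groups by Theorem \ref{thm:harris}.
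\end{proof}

We can now give a numerical criterion, which is valid for all sizes.

\begin{thm}\label{thm:existence}
Let $m,n,p,r,c,c',w$ be positive integers, and let $g\geq0$ and $\ell\geq2$ be integers. Set $s=mn-r$ and $j=s-(m+n-2)$. Set $d=\ell-1$ if $g=0$ and $d=\ell+\lceil\log_2g\rceil$ otherwise, and put
$$
h=2d+2,\qquad \sigma=s-4d-gj,\qquad e=h(m+n).
$$
Suppose that $j\geq1$ and that the following hold.
\begin{enumerate}
\item $2\leq c\leq m-h+1$, $\ 2\leq c'\leq n-h+1$ and $(c+h-1)(c'+h-1)\leq r-p$.
\item The numbers $w$, $c$, $f=j+2$, $\sigma$, $\ell$ satisfy the hypotheses of Lemma \ref{lem:blocks}.
\item $3e\leq wc'$ and $3e(g+\ell)\leq r+e\leq(gc+\ell w)c'$.
\end{enumerate}
Then there is a real regular pair $(\pi_0,Z_0)$ with Condition \ref{cond} and $\dim\spn{Z_0}\leq r-p$. Consequently, every element of $\trank(m,n,p)$ is at most $r$.
\end{thm}

\begin{proof}
We construct an irreducible family of pairs. Its general member will have the two properties in Definition \ref{cond}, and a special member will be $(\pi_0,Z_0)$.

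\medskip\noindent\emph{Step 1. Classes and labels.}
The members of $Z$ will be divided into classes, indexed by $\Gamma_0=\{0,\ldots,g-1\}$ and by a further set $\Gamma_1$ of $\ell$ symbols. By (3), we can choose class sizes $t_\gamma\geq3e$ with sum $t=r+e$ such that $t_\gamma\leq cc'$ for $\gamma\in\Gamma_0$ and $t_\gamma\leq wc'$ for $\gamma\in\Gamma_1$.

Give each class a label $\xi_\gamma\in\{0,1\}^d$. If $g=0$, use $0$ and the $d$ unit vectors. If $g\geq1$, label $\gamma\in\Gamma_0$ by its $\lceil\log_2 g\rceil$ binary digits followed by $\ell$ zeros, and label $\Gamma_1$ by the last $\ell$ unit vectors. In both cases the labels include $0$ and all unit vectors. Moreover, every function on the classes whose restriction to $\Gamma_0$ is affine in $\gamma$ is an affine function of $\xi_\gamma$.

Set $m_0=m-h$, $n_0=n-h$ and $N=m_0+n_0+2$, so that $s=4d+N+j$. For $P=(u,v,x,y)\in\CCC\times\CCC\times\CCC^{m_0}\times\CCC^{n_0}=\CCC^N$, set
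$$
z_\gamma(P)=(1,\xi_\gamma,v,v\xi_\gamma,x)\otimes(1,\xi_\gamma,u,u\xi_\gamma,y)\in V.
$$
Denote the first $h$ coordinates on $\CCC^m$ by $X_0,\ldots,X_d,X'_0,\ldots,X'_d$, and those on $\CCC^n$ by $Y_0,\ldots,Y_d,Y'_0,\ldots,Y'_d$. The bilinear forms
$$
X_iY_0-X_0Y_i,\quad X_iY_i-X_iY_0,\quad X'_iY_0-X'_0Y_i,\quad X_0Y'_i-X_iY'_0\qquad(1\leq i\leq d)
$$
define a map $\pi^{(1)}\colon V\to\CCC^{4d}$ which vanishes at every $z_\gamma(P)$. At such a point, the Jacobian matrix of these forms with respect to $(X_i,Y_i,X'_i,Y'_i)_{1\leq i\leq d}$ is block diagonal. Its $i$-th block has determinant $2\xi_{\gamma,i}-1\neq0$. Hence
\begin{equation}\label{eq:aux}
\pi^{(1)}(a\otimes\CCC^n+\CCC^m\otimes b)=\CCC^{4d}\quad\text{whenever }a\otimes b=z_\gamma(P).
\end{equation}

\medskip\noindent\emph{Step 2. The family of pairs.}
Partition $\{1,\ldots,N+j\}$ into sets $I_0,\ldots,I_{g-1}$ of size $j$ and a set $I_*$ of size $\sigma$. For $\gamma\in\Gamma_0$, set $F_\gamma=\CCC^{I_\gamma}$.

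For $\gamma\in\Gamma_1$, choose $Q_\gamma\in\glin(c,\RRR)$ and a $(j+2)$-dimensional subspace $F_\gamma\subset\CCC^{I_*}$ defined over $\RRR$. Let $U_\gamma\subset\CCC^c$ be spanned by the vectors
\begin{equation}\label{eq:U}
Q_\gamma^{-1}(1,u,\ldots,u^{c-1})^\top,\qquad u=1,\ldots,w.
\end{equation}
Real choices are Zariski dense among complex ones. So by Lemma \ref{lem:blocks} we may assume that $\sum_{\gamma\in\Gamma_1}U_\gamma\otimes F_\gamma$ is direct, and also that the vectors \eqref{eq:U} have nonzero first entries. We regard the elements of all $F_\gamma$ as row vectors of length $N+j$. For $\gamma\in\Gamma_1$, fix a real $(N+j)\times(N-2)$ matrix $G_\gamma$ with left kernel $F_\gamma$.

Let $\LL$ be the span of the polynomials $1$, $u$, $v$, $x_i$, $ux_i$, $y_i$, $vy_i$. Given $\varphi\in\LL^{N+j}$ and $\psi_\gamma\in\LL^{N-2}$ for $\gamma\in\Gamma_1$, we define $\Phi_\gamma\in\LL^{N+j}$ for every class. For $\gamma\in\Gamma_1$, set $\Phi_\gamma=G_\gamma\psi_\gamma$. For $\gamma\in\Gamma_0$, set
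$$
(\Phi_\gamma)_i=\begin{cases}(\gamma-\gamma')\varphi_i& \text{if }i\in I_{\gamma'},\ \gamma'\in\Gamma_0,\\ \varphi_i&\text{if } i\in I_*.\end{cases}
$$
By Step 1, $\Phi_\gamma$ is an affine function of $\xi_\gamma$. Every generator of $\LL$, and its product with any coordinate of $\xi_\gamma$, is an entry of the matrix $z_\gamma(P)$. Hence there is a linear map $\pi^{(2)}\colon V\to\CCC^{N+j}$ such that $\pi=(\pi^{(1)},\pi^{(2)})$ satisfies
\begin{equation}\label{eq:pi}
\pi(z_\gamma(P))=(0,\Phi_\gamma(P))\qquad\text{for all $\gamma$ and $P$}.
\end{equation}
We take $\pi^{(2)}$ to depend linearly on $(\varphi,(\psi_\gamma))$, with real coefficients.

Call $P$ \emph{admissible} for $\gamma\in\Gamma_0$ if it is a simple zero of $\varphi^{(\gamma)}=(\varphi_i)_{i\notin I_\gamma}$. Call it admissible for $\gamma\in\Gamma_1$ if $\psi_\gamma(P)=0$ and $\partial\psi_\gamma/\partial(x,y)$ is nonsingular at $P$. In both cases $\Phi_\gamma(P)=0$, and the Jacobian matrix of $\Phi_\gamma$ at $P$ has left kernel $F_\gamma$.

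Let $\YY$ be the variety of all $(\varphi,(\psi_\gamma))$ together with $t_\gamma$ admissible points for each class $\gamma$, which are required to be distinct if $\gamma\in\Gamma_0$. By \eqref{eq:pi}, the matrices $z_\gamma(P)$ at these points give a morphism from $\YY$ to the variety of pairs of length $t$.

\medskip\noindent\emph{Step 3. The general member.}
For $1\leq k\leq m_0+1$ and $1\leq k'\leq n_0+1$, we define a system $\chi^{k,k'}\in\LL^N$. With $x_0=y_0=1$, its first $N-2$ polynomials are
\begin{equation}\label{eq:chi}
\begin{array}{ll}
x_i-ux_{i-1}\quad(1\leq i<k),\qquad& x_i\quad(k\leq i\leq m_0),\\
y_i-vy_{i-1}\quad(1\leq i<k'),& y_i\quad(k'\leq i\leq n_0).
\end{array}
\end{equation}
The next one is obtained by expanding $(u-1)\cdots(u-k)$ and replacing $u^i$ by $x_i$ for $i<k$ and $u^k$ by $ux_{k-1}$. The last one is formed in the same way from $v$, $y$ and $k'$. This system has one zero for each $(u,v)\in\{1,\ldots,k\}\times\{1,\ldots,k'\}$, and these zeros are real and simple.

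Set $M=(m_0+1)(n_0+1)$, and note that $M\geq r-e$. At the $M$ zeros of $\chi^{m_0+1,n_0+1}$, the vectors $(1,x)\otimes(1,y)$ form a basis of $\CCC^M$ by Vandermonde's determinant, and the vectors $(1,v,x)$ span $\CCC^{m_0+2}$. These zeros are admissible if we take the whole system as $\varphi^{(\gamma)}$, or its first $N-2$ polynomials as $\psi_\gamma$. Admissible points persist under small perturbations of the system. Hence, for general $(\varphi,(\psi_\gamma))$, the admissible points of every class give vectors $(1,x)\otimes(1,y)$ which span $\CCC^M$ and vectors $(1,v,x)$ which span $\CCC^{m_0+2}$.

The variety $\YY$ is irreducible. Indeed, its factor belonging to $\Gamma_0$ is irreducible by Lemma \ref{lem:irreducible}, since $t_\gamma\leq cc'\leq M\leq D$. For $\gamma\in\Gamma_1$, the system $\psi_\gamma$ is affine in $(x,y)$, so an admissible point is a rational function of $\psi_\gamma$ and $(u,v)$. The corresponding factor is therefore an open subset of an affine space.

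At a general point of $\YY$ the following hold.
\begin{itemize}
\item[(a)] Any $M$ or fewer of the $z_i$ are linearly independent.
\item[(b)] Any $m_0+2$ points of one class have linearly independent vectors $(1,v,x)$.
\end{itemize}
For a given set of indices each of these is an open condition, so one example suffices. Take general $(\varphi,(\psi_\gamma))$. Choose the points with the given indices one by one, so that each new vector $(1,x)\otimes(1,y)$, respectively $(1,v,x)$, lies outside the span of the previous ones. This is possible by the spanning properties above. The chosen points are distinct, and the remaining points can be added because $t_\gamma\leq M$.

By (a), $\dim\spn Z\geq\min\{t,M\}\geq r-e$. This is property (1) of Definition \ref{cond}. Also by (a), a dependent subfamily has more than $r-e$ members, and so omits fewer than $2e$. It thus contains at least $e\geq m_0+2$ members of every class. By (b), the span of its first factors contains
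$$
(1,\xi_\gamma,0,0,0),\qquad(0,0,1,\xi_\gamma,0),\qquad(0,0,0,0,x)
$$
for all $\gamma$ and all $x\in\CCC^{m_0}$. These vectors span $\CCC^m$, which is property (2).

\medskip\noindent\emph{Step 4. The special member.}
Let $G$ be a real $(N+j)\times N$ matrix whose maximal minors are all nonzero, and set $\varphi=G\chi^{c,c'}$. The $cc'$ zeros of $\chi^{c,c'}$ are then admissible for every $\gamma\in\Gamma_0$. We choose any $t_\gamma$ of them.

For $\gamma\in\Gamma_1$, set $(\tilde x_0,\ldots,\tilde x_{c-1})^\top=Q_\gamma(1,x_1,\ldots,x_{c-1})^\top$. Let $\psi_\gamma$ be the system \eqref{eq:chi} for $(k,k')=(c,c')$, with $x_i-ux_{i-1}$ replaced by $\tilde x_i-u\tilde x_{i-1}$. It has one real admissible point for each $(u,v)\in\{1,\ldots,w\}\times\{1,\ldots,c'\}$. At this point $(1,x_1,\ldots,x_{c-1})$ is proportional to \eqref{eq:U}. We choose any $t_\gamma$ of these points.

This defines a point of $\YY$ and a real pair $(\pi_0,Z_0)$. All chosen points have $x_i=0$ for $i\geq c$ and $y_i=0$ for $i\geq c'$. Hence
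$$
\dim\spn{Z_0}\leq(c+h-1)(c'+h-1)\leq r-p.
$$

To see that the pair is regular, let $\lambda_i=(\lambda_i^{(1)},\lambda_i^{(2)})$ satisfy \eqref{eq:regular}, where the two parts correspond to $\pi^{(1)}$ and $\pi^{(2)}$. Differentiating \eqref{eq:pi} with respect to $P$ shows that $\lambda_i^{(2)}\in F_\gamma$, where $\gamma$ is the class of $i$. Let
$$
\bar z_i=(1,x_1,\ldots,x_{c-1})\otimes(1,y_1,\ldots,y_{c'-1})
$$
be the indicated submatrix of $z_i$. Then $\sum\bar z_i\otimes\lambda_i^{(2)}=0$. The terms of class $\gamma$ lie in $\CCC^c\otimes\CCC^{c'}\otimes F_\gamma$ if $\gamma\in\Gamma_0$, and in $U_\gamma\otimes\CCC^{c'}\otimes F_\gamma$ if $\gamma\in\Gamma_1$. The sum of these $g+\ell$ spaces is direct by Step 2. Within each class, the $\bar z_i$ are linearly independent by Vandermonde's determinant. So all $\lambda_i^{(2)}$ vanish, and then all $\lambda_i^{(1)}$ vanish by \eqref{eq:aux}.

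The points of $\YY$ which give regular pairs thus form a non-empty open subset. This subset is irreducible, so it maps into the component of $(\pi_0,Z_0)$. By Step 3, Condition \ref{cond} holds. The last assertion follows from Theorem \ref{thm:criterion}.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is in Remark \ref{rem:basic}. For the upper bound, set
$$
\nu=m+n-2,\qquad \tau=1-\theta,\qquad \Lambda=\log(2/\tau),\qquad \eta=C\theta^{-3}\sqrt\tau\,\Lambda,
$$
$$
r=\lceil E+\eta\rceil,\qquad s=mn-r,\qquad j=s-\nu,\qquad k=r-p .
$$
We show that Theorem \ref{thm:existence} applies if $C$ is large in terms of $\delta$, and $n$ is large in terms of $\delta$ and $C$. The finitely many remaining sizes are then covered by increasing $C$. The constants in $O(\cdot)$ below depend only on $\delta$. The symbols $o(\cdot)$ and $\sim$ refer to $n\to\infty$ with $C$ fixed, uniformly in $m$ and $p$.

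The hypotheses give $\theta\geq n^{-1/2}\log n$ and $\tau\geq(\log n)^2/n$. Treating $\tau\geq1/2$ and $\tau\leq1/2$ separately, we obtain
\begin{equation}\label{eq:small}
\frac{\Lambda}{\theta^2\tau n}=o(1).
\end{equation}
In particular, $\eta+1=o(\tau n/\theta)$. Since
$$
mn-E=\frac{mn\nu}{p+\nu}\qquad\text{and}\qquad mn-E-\nu=\frac{\nu(\tau mn-\nu)}{p+\nu},
$$
it follows that
$$
s\sim\nu/\theta,\qquad j\sim\tau\nu/\theta\to\infty,\qquad k\sim\tau mn,\qquad r\sim mn .
$$
A direct calculation also gives
\begin{equation}\label{eq:slack}
ks-jr=(p+\nu)(r-E)\geq p\eta\geq\delta C\,\theta^{-2}\sqrt\tau\,\Lambda n^2 .
\end{equation}

Choose $g=\max\{0,\lfloor s/j\rfloor-3\}$ and $\ell=\lceil16/\theta\rceil$, and define $d$, $h$, $\sigma$, $e$ as in Theorem \ref{thm:existence}. Then $g=O(1/\tau)$ and $h=O(\Lambda/\theta)$. By \eqref{eq:small}, $h=o(j)$ and $h=o(n\sqrt\tau)$. Set
$$
c=\Big\lfloor m\sqrt{k/(mn)}\Big\rfloor-h+1,\qquad c'=\Big\lfloor n\sqrt{k/(mn)}\Big\rfloor-h+1 .
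$$
Then hypothesis (1) of Theorem \ref{thm:existence} holds, $c\sim m\sqrt\tau$, and $k\geq cc'\geq k-O(hn\sqrt\tau)$.

Next let $\beta=(j+2)/\sigma$. If $g\geq1$, then $3j-4d\leq\sigma<4j$. If $g=0$, then $\sigma<4j$ and $1-\beta=(\nu-4d-2)/(s-4d)\sim\theta$. In both cases $1/4\leq\beta\leq1-\theta/2$ for large $n$, so $\ell\beta(1-\beta)\geq1$. Set $w=\lfloor c/(\ell\beta)\rfloor$ and $\alpha=w/c$. Then $\ell\alpha\beta\leq1$ and $\alpha\leq\theta/4$. Since $\ell/c=o(\theta)$ by \eqref{eq:small}, we have
$$
\ell\alpha\geq\frac1\beta-\frac\ell c\geq1+\frac\theta3,
\qquad\text{so}\qquad
\ell\alpha(1-\alpha)\geq\Big(1+\frac\theta3\Big)\Big(1-\frac\theta4\Big)\geq1 .
$$
This proves hypothesis (2).

Finally, $e=O(\Lambda n/\theta)$, $wc'\geq cc'/\ell$ and $g+\ell=O(1/(\theta\tau))$. By \eqref{eq:small}, we get $e=o(wc')$ and $e(g+\ell)=o(r)$. These give the first two inequalities of hypothesis (3). For the last one, $\sigma/(j+2)\leq4$ yields
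\begin{align*}
j(gc+\ell w)c'&\geq cc'\Big(gj+\frac{j\sigma}{j+2}\Big)-j\ell c'\\
&\geq cc'(s-4d-8)-j\ell c'\\
&\geq ks-O\big(hn\sqrt\tau\,s+hk+j\ell n\big).
\end{align*}
Each of the three error terms is $O(\theta^{-2}\sqrt\tau\,\Lambda n^2)$, and so is $je$. Together with \eqref{eq:slack}, this shows that
$$
j\big((gc+\ell w)c'-r-e\big)\geq\big(\delta C-O(1)\big)\,\theta^{-2}\sqrt\tau\,\Lambda n^2 .
$$
The right side is positive when $C$ is large in terms of $\delta$. Thus hypothesis (3) holds, and every typical rank is at most $r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) The set $\mathcal S_H$ has $(1+o(1))H^4/8$ elements. For $0<\delta'<1$, at most $O(\delta'H^4)$ of them satisfy $m<\delta'n$ or $p<\delta'mn$. Only $o(H^4)$ of them violate the bounds on $p$ in Theorem \ref{thm:main}. For all the others, the error term in that theorem is bounded in terms of $\delta'$. Take $\delta'$ small in terms of $\kappa$.

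(2) Choose $0<\varepsilon\leq1/2$ so that the error term in Theorem \ref{thm:main} is at most $\kappa/5$ whenever $1-\varepsilon\leq\theta<1$. This gives the first assertion. It also shows that $\lceil E\rceil$ is the only typical rank unless $E\in(i-\kappa/5,i]$ for some integer $i$.

In the range of $p$ under consideration, the difference
$$
E(m,n,p+1)-E(m,n,p)=\frac{mn\nu}{(p+\nu)(p+\nu+1)},\qquad \nu=m+n-2,
$$
lies between $(1-o(1))\nu/(mn)$ and $4\nu/(mn)$. Hence at most $4\varepsilon\nu+2$ integers $i$ occur, and each accounts for at most $(1+o(1))\kappa mn/(5\nu)$ values of $p$. So at most $(4\kappa/5+o(1))\varepsilon mn$ of the $(1-o(1))\varepsilon mn$ values of $p$ are exceptional.

(3) Apply (2) with $\delta=\kappa=1/2$, and sum over $H/2\leq n\leq H$ and $n/2\leq m\leq n$.
\end{proof}

\end{document}
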